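# A short proof of the Brauer–Galois height zero theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Galois version of Brauer's height zero conjecture for principal blocks, for all finite groups and all primes. A congruence, proved without the classification of finite simple groups, replaces the case-by-case construction of Galois-invariant character extensions on which the earlier proofs rest.

## 1. Introduction

Fix a prime $p$. Let $\mathcal J$ be the group of those $\sigma\in\mathrm{Gal}(\mathbb Q^{\rm ab}/\mathbb Q)$ with $\sigma^p=1$ that fix all roots of unity of $p$-power order. Write $B_0(G)$ for the set of irreducible characters in the principal $p$-block of a finite group $G$.

**Theorem 1.** *A finite group $G$ has abelian Sylow $p$-subgroups if and only if every $\mathcal J$-invariant character in $B_0(G)$ has degree prime to $p$.*

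**Previous work.** If the Sylow $p$-subgroups are abelian, then all characters in $B_0(G)$ have $p'$-degree by Kessar and Malle [KM13]. As in the earlier papers, we quote this, and the issue is the converse.

Malle and Navarro proved the converse without Galois action [MN21], and for $p=2$ with one particular element of $\mathcal J$ [MN23]. Malle, Moretó, Rizo and Schaeffer Fry [MMRS] conjectured Theorem 1. Their main theorem proves it when certain groups of Lie type of small rank are not composition factors of $G$. Moretó, Rizo and Souza [MRS] removed that restriction. They use the main results of [MMRS] together with the classification of $p$-exceptional linear groups [GLPST].

Most of the work in these proofs concerns almost simple groups. Characters are chosen family by family, and the fields of values of their extensions to field, graph and diagonal automorphisms are controlled.

**What is new.** The statement is that of [MRS], and so contains the main theorem of [MMRS]. The proof is new and uses no result of either paper. Its main points are these.

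* Proposition 5 gives a congruence on the socle that handles all its $p$-extensions at once. For groups of Lie type we never compute the field of values of an extension, and we do not need the classification of unipotent blocks.
* One counting argument, Lemma 3, replaces the analysis of Schur covers and of the generalized Fitting subgroup.
* No Galois version of the Itô–Michler theorem for simple groups is needed.

The reduction in Section 4 follows the outline of [MN23] and [MRS], in shortened form.

**What is quoted.** We use standard block theory and Deligne–Lusztig theory, the classification of finite simple groups, and the Atlas tables of the sporadic groups. We also use two theorems of pure group theory. The second is the one used in [MRS].

**Fact A** ([NST]). *Let $S$ be a simple group with non-abelian Sylow $p$-subgroups. Then some $p$-element of $S$ has class size divisible by $p$, unless $p=5$ and $S=Th$, or $p=3$ and $S$ is $Ru$, $J_4$ or ${}^2F_4(q)'$ with $9\nmid q+1$.*

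Call a group $H\ne1$ *exceptional* if it is

1. an irreducible linear group over $\mathbb F_p$ whose orbits on vectors all have $p'$-length, or
2. a primitive permutation group whose orbits on subsets all have $p'$-length.

**Fact B** ([GLPST, Theorems 1–3], with Hering's list [Li, Appendix 1]). *Let $H=O^{p'}(H)$ be exceptional, with abelian Sylow $p$-subgroups. If $H$ is an imprimitive linear group, it has an exceptional quotient of the second kind. Otherwise one of the following holds:*

* *$H$ is solvable, or $H=\mathrm{SL}_2(p^a)$;*
* *$p$ is odd and $H=\mathfrak A_n$, with $n>p$ and $p\mid n+1$;*
* *$p=3$ and $H$ is $\mathrm{SL}_2(5)$, $2^{1+4}.\mathfrak A_5$, $\mathrm{AGL}_3(2)$, $\mathrm{PSL}_2(11)$, $M_{11}$ or $\mathrm{SL}_2(13)$.*

This is what remains of the cited lists after deleting the groups with non-abelian Sylow $p$-subgroups or with a non-trivial $p'$-quotient. Compare [GLPST, Theorem 5].

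## 2. Counting modulo $p$

Call a virtual character *fixed* if it is $\mathcal J$-invariant. Call $G$ *flat* if every fixed character in $B_0(G)$ has $p'$-degree. We must show that flat groups have abelian Sylow $p$-subgroups.

The group $\mathcal J$ preserves $B_0(G)$ and fixes character values at $p$-elements. Its orbits on $\mathrm{Irr}(G)$ have $p$-power length. So if $\chi\mapsto a_\chi$ takes values in an abelian group $I$ and is constant on $\mathcal J$-orbits, then
$$\sum_{\chi}a_\chi\equiv\sum_{\chi\text{ fixed}}a_\chi \pmod{pI}.\tag{$*$}$$

For a character $\chi$, let $e(\chi)$ be the sum of its values on the $p$-regular elements. We use the following standard facts [N98, Chapters 3, 5, 6, 9].

* **(B1)** Let $N\trianglelefteq G$. Then $B_0(G/N)\subseteq B_0(G)$, and members of $B_0(G)$ lie only over members of $B_0(N)$. Conversely, every irreducible character over a member of $B_0(N)$ lies in $B_0(G)$ if $G/N$ is a $p$-group, or if $C_G(Q)\le N$ for $Q\in\mathrm{Syl}_p(N)$.
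* **(B2)** If $H\le G$, $\psi\in B_0(H)$ and $\psi^G$ is irreducible, then $\psi^G\in B_0(G)$.
* **(B3)** If $\chi\in B_0(G)$, then $e(\chi)/\chi(1)$ is an integer prime to $p$. Any other irreducible character sums to zero over each $p$-section; in particular it has $e(\chi)=0$.

For a virtual character $\lambda$ of $G$, put $\lambda^\sharp(g)=\lambda(g_p)$. This is a case of the Broué–Puig construction [BP].

Let $Y$ be a set of $p$-regular elements, closed under conjugation and under powers prime to $|G|$. Put $\delta_Y(g)=|G|_{p'}$ if $g_{p'}\in Y$, and $\delta_Y(g)=0$ otherwise.

**Lemma 2.** *Both $\lambda^\sharp$ and $\delta_Y$ are fixed virtual characters. All constituents of $\lambda^\sharp$ lie in $B_0(G)$.*

*Proof.* Let $E=E_p\times E_{p'}$ be a nilpotent subgroup. On $E$, the function $\lambda^\sharp$ is inflated from $\lambda_{E_p}$, and $\delta_Y$ is inflated from $E_{p'}$. The inner products of $\delta_Y$ with the characters of $E_{p'}$ are algebraic integers, and are rational by the closure property of $Y$. So Brauer's characterization of characters applies. Both functions are clearly fixed. Since $\lambda^\sharp$ is constant on $p$-sections, the last claim follows from (B3). ∎

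The next lemma unifies several steps of [MMRS] and [MRS]. The use of $e(\chi)$ goes back to Murai [Mu].

**Lemma 3.** *Let $N\trianglelefteq G$ and let $\theta\in B_0(N)$ be fixed. Suppose that $p\nmid|G:N|$, or that $N$ is a $p$-group, or that $N$ is perfect and $p\nmid\theta(1)$. Then some fixed $\chi\in B_0(G)$ lies over $\theta$.*

*Proof.* By the Clifford correspondence and (B2), we may assume that $\theta$ is $G$-invariant. Let $H=NP$ with $P\in\mathrm{Syl}_p(G)$. Among the characters of least degree in $\mathrm{Irr}(H|\theta)$ there is a fixed one, $\alpha$. In the three cases take, respectively, $\theta$ itself, any character of least degree, and the unique extension of $\theta$ with trivial determinant [Is, 8.16].

By (B1), $\alpha\in B_0(H)$. As $H/N$ is a $p$-group, $\alpha(1)$ divides every degree in $\mathrm{Irr}(H|\theta)$, and hence every degree in $\mathrm{Irr}(G|\theta)$. From $e(\alpha^G)=|G:H|e(\alpha)$ we get
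$$\sum_{\chi\in\mathrm{Irr}(G|\theta)}[\alpha^G,\chi]\,\frac{e(\chi)}{\alpha(1)}=|G:H|\,\frac{e(\alpha)}{\alpha(1)}.$$
By (B3), the right side is prime to $p$, and the terms on the left are integers that vanish outside $B_0(G)$. Now apply $(*)$. ∎

**Lemma 4.** *If $G$ is flat, then $G=O^p(G)C_G(u)$ for every $p$-element $u$.*

*Proof.* Otherwise $C_G(u)$ lies in a normal subgroup $M$ of index $p$. Take $g\notin M$. Then $u$ and $u^g$ are not conjugate in $M$.

For a virtual character $\lambda$ of $M$, put $d(\lambda)=\lambda(u)-\lambda(u^g)$. The values of $d$ form a non-zero finitely generated subgroup $I$ of $\mathbb C$. Choose $\lambda$ with $d(\lambda)\notin pI$. We have
$$d(\lambda)=d(\lambda^\sharp)=\sum_{\theta\in B_0(M)}[\lambda^\sharp,\theta]\,d(\theta).$$
By $(*)$, some fixed $\theta\in B_0(M)$ has $d(\theta)\neq0$. This $\theta$ is not $G$-invariant. So $\theta^G$ is a fixed member of $B_0(G)$ of degree divisible by $p$, a contradiction. ∎

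**Proposition 5.** *Let $A$ be flat, and let $S\trianglelefteq A$ with $A/S$ a $p$-group. Let $\Xi$ be a fixed virtual character of $S$ whose constituents all have degree divisible by $p$. Then:*

(a) *$p$ divides $[\Xi,\lambda^\sharp]$ for every virtual character $\lambda$ of $S$.*

*If moreover all constituents of $\Xi$ lie in $B_0(S)$, then:*

(b) *$p$ divides $[\Xi_Q,\mu]$ for $Q\in\mathrm{Syl}_p(S)$ and every $\mu\in\mathrm{Irr}(Q)$;*

(c) *$p$ divides $[\Xi,(\delta_Y)_S]$ for each of the functions $\delta_Y$ on $A$.*

*Proof.* By Lemma 2, we may discard the constituents outside $B_0(S)$ in (a) as well. Then every constituent of $\Xi^A$ lies in $B_0(A)$ and has degree divisible by $p$, so none is fixed. By $(*)$,
$$[\Xi,\Theta_S]=[\Xi^A,\Theta]\equiv0\pmod p$$
for every fixed virtual character $\Theta$ of $A$. This gives (c).

For (a), it suffices to extend $\lambda^\sharp$ to a fixed virtual character of $A$. Take a subnormal chain $S=S_0<S_1<\dots<S_k=A$ with indices $p$. By Lemma 4, $p$-elements that are conjugate in $A$ are conjugate under $S$. Hence $\lambda^\sharp$ is $S_1$-invariant.

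As $|S_1:S|=p$, invariant irreducible characters of $S$ extend to $S_1$, and the other orbit sums are restrictions of induced characters. So $\lambda^\sharp$ extends to a virtual character $\lambda_1$ of $S_1$. Then $\lambda_1^\sharp$ is a fixed extension of $\lambda^\sharp$, and we repeat the argument along the chain.

For (b), take $\lambda=\mu^S$, which vanishes off the $p$-elements. Then $|A|_{p'}\,\mu^S=\lambda^\sharp\cdot(\delta_{\{1\}})_S$ is the restriction of a fixed virtual character of $A$. ∎

## 3. Almost simple groups

**Theorem 6.** *Let $A$ be almost simple with socle $S$, where $p$ divides $|S|$ and $A/S$ is a $p$-group. If $A$ has non-abelian Sylow $p$-subgroups, then $A$ is not flat.*

Assume that $A$ is flat, and let $Q\in\mathrm{Syl}_p(S)$. In 3.1–3.3, $S=G_{\rm sc}/Z$, where $G_{\rm sc}$ is a quasi-simple, simply connected group of Lie type over $\mathbb F_q$ in characteristic $r$, and $Z$ is its centre. The adjoint group $G_{\rm ad}$ contains $S$ with index $|Z|$. For Suzuki and Ree groups, $q$ is an odd power of $2$ or $3$.

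We use the following facts for $G=\mathbf G^F\in\{G_{\rm sc},G_{\rm ad}\}$, with dual group $G^*$ and Weyl group $W$. See [Ca, Chapters 5, 7, 8] and [DM, Chapters 12–14].

* **(L1)** The Deligne–Lusztig character $R_T^G(\vartheta)$ has values in $\mathbb Q(\vartheta)$, and its constituents lie over $\vartheta_{Z(G)}$. If $(T,\vartheta)$ corresponds to $s\in G^*$, their degrees are divisible by $|G^*:C_{G^*}(s)|_{r'}$.
* **(L2)** If a class function $f$ depends only on semisimple parts, then $[R_T^G(\vartheta),f]=[\vartheta,f_T]$.
* **(L3)** Let $Y$ be the set of regular unipotent elements of $G=G_{\rm ad}$. Their centralizers are $r$-groups, $|G|/|Y|$ is a power of $r$, and every $R_T^G(\vartheta)$ equals $1$ on $Y$.
* **(L4)** Let $G=G_{\rm ad}$, let $s\in G^*$ be semisimple, and let $W(s)$ be the Weyl group of its centralizer. The average $|W(s)|^{-1}\sum_{w\in W(s)}R_{T_w}^G(\vartheta_w)$ over the pairs corresponding to $s$ is $\pm\chi_s$, where $\chi_s$ is irreducible of degree $|G^*:C_{G^*}(s)|_{r'}$.
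* **(L5)** A Gelfand–Graev character is induced from a linear character of a Sylow $r$-subgroup. It has exactly one constituent in each rational series $\mathcal E(G,s)$. That constituent has multiplicity one, and its degree has $r$-part $|C_{G^*}(s)|_r$.

### 3.1. The case $p\ne r$ and $p\nmid|Z|$

**Suppose that $Q$ is non-abelian.** Put $G=G_{\rm ad}$. The simple group $G^*/Z(G^*)$ is isomorphic to $S$, except that types $B_n$ and $C_n$ are interchanged for odd $q$. In that case $p$ is odd, and the two types have isomorphic Sylow $p$-subgroups. Leaving aside the exception ${}^2F_4(q)$, Fact A gives a $p$-element $s\in G^*$ with $p\mid\chi_s(1)$.

The $\vartheta_w$ in (L4) have $p$-power order, so $\chi_s$ is fixed. Let $f$ be the characteristic function of the $p$-regular elements. By (L2), each $[R_{T_w}^G(\vartheta_w),f]$ equals $1/|T_w|_p>0$. So $e(\chi_s)\neq0$ and $\chi_s\in B_0(G)$, a fact due to Hiss [Hi]. Since $p\nmid|G:S|$, the character $\Xi=(\chi_s)_S$ satisfies all the hypotheses of Proposition 5.

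The set $Y$ of (L3) lies in $S$ and is closed under coprime powers. It is $A$-invariant, because automorphisms of $S$ come from bijective endomorphisms of $\mathbf G$. By (L3),
$$[\Xi,(\delta_Y)_S]=\pm|A|_{p'}\,|Y|/|S|,$$
which is prime to $p$. This contradicts Proposition 5(c).

In the exceptional case, $p=3$ and $S={}^2F_4(q)$ with $9\nmid q+1$, so $A=S$. The Hecke algebra of the permutation module on the Borel subgroups has generators with parameters $q$ and $q^2$. Consider its linear character with values $(-1,q^2)$ on these generators. It corresponds to a rational $\chi\in\mathrm{Irr}(S)$ of degree $q(q^2-q+1)(q^4-q^2+1)$, which is divisible by $3$. It is congruent modulo $3$ to the character with values $(q,q^2)$, which corresponds to $1_S$. Class sums act through the integral Hecke algebra, so $\chi\in B_0(S)$, a contradiction.

**Suppose that $Q$ is abelian**, so that $A>S$. Then $p$ is odd: for odd $r$ and odd $|Z|$, either $S$ contains $\mathrm{SL}_2(q)$, or $S={}^2G_2(q)$ and $|\mathrm{Out}(S)|$ is odd. Also, $D_4(q)$ and ${}^3D_4(q)$ have non-abelian Sylow $3$-subgroups. So we may assume that $A$ contains a field automorphism $x$ of order $p$.

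Write $q=q_0^p$, and let $d$ be the common order of $q$ and $q_0$ modulo $p$. By [GLS, Theorem 4.10.2], $Q$ has exponent $(q^d-1)_p$, while a Sylow $p$-subgroup of $C_S(x)$ has the smaller exponent $(q_0^d-1)_p$.

Take $u\in Q$ of maximal order. Then $Q\le C_A(u)$, and $A=SC_A(u)$ by Lemma 4. So $u$ centralizes a Sylow $p$-subgroup of $A$, and hence a conjugate of $x$. This is a contradiction.

### 3.2. The case $p\mid|Z|$

Put $G=G_{\rm sc}$. Choose $\epsilon=\pm1$ such that $m=(q-\epsilon)_p>2$. If $p$ is odd, then $G$ is $\mathrm{SL}_n^\epsilon(q)$ with $p\mid n$, or $E_6^\epsilon(q)$ with $p=3$.

Take a maximally split torus, and twist it by the longest element of $W$ if $\epsilon=-1$. Call the result $\mathbf T$, and put $T=\mathbf T^F$. Then $F$ acts on $X=X(\mathbf T)$ as $\epsilon q\tau$, where $\tau$ is a diagram automorphism that is trivial for odd $p$.

Let $\alpha$ be the highest short root (all roots count as short if there is one length). It is fixed by $\tau$. Identify $\overline{\mathbb F}_r^\times$ with a group of complex roots of unity. For a root $\beta$, define $\vartheta_\beta\in\mathrm{Irr}(T)$ by $\vartheta_\beta(t)=\beta(t_p)$.

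**Claim.** *If $\beta\in W\alpha$ and $\beta\ne\alpha$, then $\vartheta_\beta\ne\vartheta_\alpha$, unless $(\mathrm{rank}\,\mathbf G,m)$ is $(1,4)$ or $(2,3)$.*

Suppose that $\vartheta_\beta=\vartheta_\alpha$, and let $\zeta$ have order $m$. Evaluating at $\alpha^\vee(\zeta)\in T$ gives $\langle\beta,\alpha^\vee\rangle\equiv2\pmod m$. But $-2\le\langle\beta,\alpha^\vee\rangle\le1$. This leaves two cases.

* *$m=4$ and $\beta=-\alpha$.* If the rank exceeds $1$, some coroot pairs with $\alpha$ to give $1$, so $\ker\alpha$ is connected. By Lang's theorem, $\alpha(T)$ has order $q-\epsilon$. Hence $\vartheta_\alpha$ has order $4$ and differs from $\vartheta_{-\alpha}$.
* *$m=3$ and $\langle\beta,\alpha^\vee\rangle=-1$.* If the rank exceeds $2$, the roots outside the plane of $\alpha$ and $\beta$ span a non-zero $W$-invariant subspace, hence the whole space. So one of them, $\gamma$, has $\langle\alpha-\beta,\gamma^\vee\rangle\in\{\pm1,\pm2\}$. Then $\vartheta_\alpha$ and $\vartheta_\beta$ differ at $\gamma^\vee(\zeta)\in T$.

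This proves the claim. Assume for now that we are not in one of its two exceptions.

Let $s\in G^*$ correspond to $(T,\vartheta_\alpha)$. We show that $p$ divides $|G^*:C_{G^*}(s)|$. If $p=2$, then $s^2\neq1$ by the claim, and the reflection in $\alpha$ lies in $W^F$ and inverts $s$. So the index is even. If $p$ is odd, then $F$ acts on $X$ as the scalar $\epsilon q\equiv1\pmod p$, and by the claim the stabilizer of $s$ in $W$ is $W_\alpha$. The order formula gives
$$|G^*|_p=|T|_p|W|_p,\qquad |C_{G^*}(s)|_p=|T|_p|W_\alpha|_p.$$
The index $|W:W_\alpha|$ is $n(n-1)$ or $72$, and so is divisible by $p$.

By (L1), $\Xi=R_T^G(\vartheta_\alpha)$ is therefore a fixed virtual character of $S$ whose constituents have degree divisible by $p$.

The orbit sum $\sum_{\beta\in W\alpha}e^\beta$ is the formal character of a virtual $\mathbf G$-module on which the centre acts trivially. Its Brauer lift is a virtual character $\lambda$ of $S$. By (L2) and the claim,
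$$[\Xi,\lambda^\sharp]=\Big[\vartheta_\alpha,\sum_{\beta\in W\alpha}\vartheta_\beta\Big]=1.$$
This contradicts Proposition 5(a).

In the two exceptions, $|Q|=p^2$ and $|\mathrm{Out}(S)|_p=p$, so $A=G_{\rm ad}$. We run the same argument with $A$ in place of both $G$ and $S$. Now $X$ is the root lattice and $\mathrm{Irr}(T_p)=X/mX$. The roots of $A_1$ are distinct modulo $4X$, and those of $A_2$ are distinct modulo $3X$. So the conclusion of the claim holds, and we get the same contradiction.

### 3.3. The case $p=r$

Here $B_0(S)$ contains every irreducible character except the Steinberg character [Hu]. Put $G=G_{\rm sc}$. Exclude for now $\mathrm{PSL}_2(q)$, and for $p=2$ also $\mathrm{PSL}_3^\pm(q)$ and ${}^2B_2(q)$.

Choose $s\in[G^*,G^*]$ as follows. If $p$ is odd, let $s$ be an involution. If $p=2$, let $s$ have order $3$ in a subgroup $\mathrm{SL}_2(2)$. In both cases $s$ is conjugate to every generator of $\langle s\rangle$.

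Some root takes the value $1$ at $s$. For an involution, consider three roots $\beta,\gamma,\beta+\gamma$. For order $3$, consider a subsystem $A_3$ or a string of roots $\beta,\beta+\gamma,\beta+2\gamma$. Hence $p$ divides $|C_{G^*}(s)|$.

Let $\mu^G$ be a Gelfand–Graev character, and let $\theta$ be its constituent in $\mathcal E(G,s)$. The group $\mathcal J$ fixes $\mu$, which is a character of a $p$-group, and preserves $\mathcal E(G,s)$. So $\theta$ is fixed. It is trivial on $Z$ because $s\in[G^*,G^*]$, and it lies in $B_0(S)$ because $s\ne1$. By (L5), $p\mid\theta(1)$ and $[\theta_Q,\mu]=1$. This contradicts Proposition 5(b).

Three families remain.

* *$S=\mathrm{PSL}_3^\epsilon(q)$ and $p=2$.* The rational unipotent character $\theta$ of degree $q^2+\epsilon q$ takes the value $\epsilon q$ on involutions. A character $\mu\in\mathrm{Irr}(Q)$ of degree $q$ vanishes off $Z(Q)$. So $[\theta_Q,\mu]=(\theta(1)-\epsilon q)/q^2=1$, again contradicting Proposition 5(b).
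* *$S={}^2B_2(q)$.* Here $A=S$, and the two characters of even degree $(q-1)\sqrt{q/2}$ have values in $\mathbb Q(i)$. So they are fixed.
* *$S=\mathrm{PSL}_2(p^f)$.* We argue as in [MMRS]. Since $Q$ is abelian, $A/S$ is a non-trivial group of field automorphisms, and $p\mid f$. By Zsigmondy's theorem, $p$ has order $2f$ modulo some prime $\ell$. The characters of degree $q-1$ attached to torus characters of order $\ell$ form a regular orbit of the cyclic group $\mathbb F_\ell^\times/\{\pm1\}$. Through this group, $A/S$ acts faithfully and $\mathcal J$ acts with order dividing $p$. So the image of $\mathcal J$ lies in that of $A/S$. Any of these characters therefore induces to a fixed member of $B_0(A)$ of degree divisible by $p$.

### 3.4. Alternating groups

Let $S=\mathfrak A_n$ with $n\ge7$. The groups $\mathfrak A_5$ and $\mathfrak A_6$ are covered above.

Let $p=2$. The partitions $(n-2,2)$ and $(n-2,1^2)$ label rational characters in $B_0(\mathfrak S_n)$ that restrict irreducibly to $S$. Their degrees differ by $1$, so one is even.

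Let $p$ be odd. Then $A=S$ and $w=\lfloor n/p\rfloor\ge p$. Take a character in $B_0(\mathfrak S_n)$ whose $p$-quotient has components of sizes $1$, $p-1$ and $w-p$, the others being empty. By the hook formula, its degree is divisible by the $p$-part of
$$\frac{w!}{(p-1)!\,(w-p)!}=p\binom wp.$$
It has at most two constituents on $S$, so these are fixed and have degree divisible by $p$.

### 3.5. Sporadic groups and the Tits group

This case is an inspection of the Atlas [At].

Let $p=2$, so that $S\neq J_1$. Then $S$ has a rational irreducible character of the following even degree.

| $S$ | degree | $S$ | degree | $S$ | degree |
|---|---|---|---|---|---|
| $M_{11}$ | 10 | $McL$ | 22 | $Fi_{22}$ | 3080 |
| $M_{12}$ | 66 | $Suz$ | 780 | $Fi_{23}$ | 782 |
| $M_{22}$ | 154 | $He$ | 680 | $Fi_{24}'$ | 249458 |
| $M_{23}$ | 22 | $Ru$ | 406 | $HN$ | 760 |
| $M_{24}$ | 252 | $O'N$ | 52668 | $Th$ | 248 |
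| $J_2$ | 36 | $Ly$ | 1534500 | $B$ | 1139374 |
| $J_3$ | 324 | $Co_1$ | 276 | $M$ | 21296876 |
| $J_4$ | 1776888 | $Co_2$ | 2024 | ${}^2F_4(2)'$ | 78 |
| $HS$ | 22 | $Co_3$ | 2024 | | |

A defect group of a non-principal block is a Sylow $p$-subgroup of $C_S(y)$ for some $p$-regular $y\neq1$. The centralizer orders therefore place these characters in $B_0(S)$, apart from the possible defect class $3A$ in $Ly$. That class is excluded because the central character takes the even value $24790$ on it.

For $S\ne O'N$, the listed character extends to a rational character of $\mathrm{Aut}(S)$. For $O'N.2$, induce a rational character of degree $32395$ instead.

Let $p$ be odd, so that $A=S$. The tables show that $B_0(S)$ contains a character of degree divisible by $p$; see also [KM17]. Such a character is fixed unless $p$ divides the degree of its field of values. For non-abelian $Q$, such fields occur only when $p=3$ and $S\in\{J_3,J_4,Ru,Ly\}$, or when $p=5$ and $S=Ly$.

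* For $J_3$, the cubic field lies in $\mathbb Q(\zeta_9)$, which $\mathcal J$ fixes.
* For $Ru$ and $J_4$, exactly five characters in $B_0(S)$ have degree divisible by $3$; see also [NU]. So one of them is fixed.
* For $Ly$, the rational character of degree $1534500$ lies in $B_0(S)$ for $p=3$ and $p=5$ too, by the argument used for $p=2$.

This proves Theorem 6. ∎

## 4. Proof of Theorem 1

**Lemma 7.** *Let $H=O^{p'}(H)$. Suppose that $H$ is solvable and not a $p$-group, or that $H$ is exceptional with abelian Sylow $p$-subgroups. Then $H$ has a fixed irreducible character of degree divisible by $p$.*

*Proof.* Suppose first that $H$ is solvable and not a $p$-group (compare [MMRS, Lemma 3.4]). Then $H$ has a quotient $V\rtimes R$, where $V$ is an elementary abelian $\ell$-group with $\ell\ne p$, and $R$ is a $p$-group acting non-trivially.

Let $x\in R$ act with order $p$, and choose $\theta\in\mathrm{Irr}(V)$ moved by $x$. If $p\mid\ell-1$, choose $\theta$ to be an eigenvector of $x$. The group $\mathcal J$ acts on $\mathrm{Irr}(V)$ by scalars of order dividing $p$, so it preserves the $\langle x\rangle$-orbit of $\theta$. Extend $\theta$ to $VR_\theta$, trivially on $R_\theta$, and induce to $VR$. The result is irreducible and fixed, and its degree is divisible by $p$.

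An exceptional group is not a $p$-group, since a $p$-group acts trivially on orbits of $p'$-length. So, passing to a quotient, we need only consider the non-solvable groups listed in Fact B.

For $\mathrm{SL}_2(p^a)$, take the Steinberg character. For $\mathfrak A_n$, take a constituent of the hook character of $\mathfrak S_n$ of degree $\binom{n-1}{p-1}$. The remaining groups have $p=3$ and map onto $\mathfrak A_5$, $\mathrm{SL}_3(2)$, $\mathrm{PSL}_2(11)$, $M_{11}$ or $\mathrm{SL}_2(13)$. These have one or two irreducible characters of degree $3,3,12,45,6$ respectively, and those characters must be fixed. ∎

*Proof of Theorem 1.* Let $G$ be a flat group of least order with a non-abelian Sylow $p$-subgroup $P$. By Lemma 3, $O^{p'}(G)$ is flat, so $G=O^{p'}(G)$. Quotients of $G$ are flat by (B1), so $P'$ lies in every non-trivial normal subgroup. Thus $G$ has a unique minimal normal subgroup $N$, and $1\neq P'\le N$.

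Put $Q=P\cap N$ and $M=NC_G(Q)$. Then $M\trianglelefteq G$ by the Frattini argument, and $\mathrm{Irr}(G/M)\subseteq B_0(G)$ by (B1). As $G/M$ has abelian Sylow $p$-subgroups, Lemma 7 gives:

$$G/M\text{ has no exceptional quotient, and is a $p$-group if it is solvable.}\tag{1}$$

By Lemma 3, flatness and Clifford's theorem,

$$p\nmid|G:G_\theta|\quad\text{for every fixed $\theta\in B_0(N)$ of $p'$-degree.}\tag{2}$$

**Case 1: $N$ is abelian.** Then $N$ is a $p$-group, and $G/M$ acts faithfully and irreducibly on $\mathrm{Irr}(N)$. By (2), all orbits have $p'$-length, so $G=M$ by (1). Hence $N$ is central of order $p$, and $N=P'$.

Lemma 3 gives a fixed $\chi\in B_0(G)$ over a non-trivial character of $N$. Then $\chi_P$ has no linear constituent, so $p\mid\chi(1)$, a contradiction.

**Case 2: $N=S_1\times\dots\times S_t$, with the $S_i$ non-abelian simple and $t>1$.** The dimension $\sum_{\varphi\in B_0(S_i)}\varphi(1)^2$ of the principal block is divisible by $p$. By $(*)$, $B_0(S_i)$ contains a fixed $\varphi_i\neq1$ of $p'$-degree.

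For a set $\Delta$ of factors, apply (2) to the character of $N$ that is $\varphi_i$ on each $S_i\in\Delta$ and trivial on the other factors. It follows that the stabilizer of $\Delta$ has $p'$-index in $G$. So the primitive group induced by $G$ on a system of maximal blocks of factors is exceptional. It is a quotient of $G/M$, since $M$ normalizes each $S_i$. This contradicts (1).

**Case 3: $N=S$ is non-abelian simple.** Then $G$ is almost simple, so $G/S$ is solvable. It has abelian Sylow $p$-subgroups and no non-trivial $p'$-quotient. By the Hall–Higman lemma, it has a normal $p$-complement $K/S$.

By (1), $K\le M$, so $K=SC_K(Q)$. Alperin's theorem [Al] then says that restriction is a bijection $B_0(K)\to B_0(S)$.

Put $A=SP$, so that $G=KA$ and $K\cap A=S$. Let $\eta\in B_0(K)$ and $\theta=\eta_S$. Then $G_\eta\cap A=A_\theta$, and restriction is a bijection $\mathrm{Irr}(G_\eta|\eta)\to\mathrm{Irr}(A_\theta|\theta)$ by [N18, Lemma 6.8]. By the Clifford correspondence, Mackey's formula and (B1), restriction is therefore a bijection $B_0(G)\to B_0(A)$.

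This bijection preserves degrees and commutes with $\mathcal J$. So $A$ is flat, contradicting Theorem 6. ∎

**Remark.** The introduction of [MMRS] raises the possibility of allowing automorphisms of any $p$-power order in the definition of $\mathcal J$. That version is false. Let $p=2$ and $G=V\rtimes D_{10}$, where $V$ is the sum-zero submodule of the permutation module $\mathbb F_2^5$. This group has non-abelian Sylow $2$-subgroups, and its character degrees are $1,1,2,2$ and six times $5$. An automorphism of order $4$ of $\mathbb Q(\zeta_5)$ interchanges the two characters of degree $2$.
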